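\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathcal{C}}

\begin{document}

\title{Deterministic remote state preparation via a non-maximally entangled channel at nearly optimal classical cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact and deterministic remote preparation of an arbitrary $d$-dimensional pure state from one entangled pair of qudits, using only local operations and classical communication. We show that the communication cost is governed by $\Delta=-\log\det(d\rho)$, where $\rho$ is the reduced state of the pair. A protocol with one auxiliary qudit and projective measurements needs at most $2\log d+\Delta+2\log(1+\Delta)+9$ bits, whereas the best earlier bound for non-maximally entangled channels is at least linear in $d$. Every protocol needs $\log d+\Delta$ bits, even if backward communication is free. Every one-way protocol also needs $2\log d-4\log\log d-7$ bits. For a channel of two qudits, this proves Lo's conjecture to leading order without any obliviousness assumption.
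\end{abstract}

\maketitle

\section{Introduction}

A node of a quantum network often has to supply a distant node with a state whose classical description it knows. Remote state preparation (RSP) does this with a shared entangled pair and a classical message \cite{Lo,Pati,Bennett01}. If the pair is maximally entangled and has local dimension $d$, teleportation \cite{Teleport} already solves the task with $2\log d$ bits (logarithms are to base 2). If it is not, it can be filtered into a maximally entangled pair, but the filter sometimes fails. This raises the question of what it costs to make RSP deterministic over an imperfect channel.

Xin, He, Li and Li \cite{Xin} reach unit success probability with one auxiliary qudit. Their protocol, however, carries the sender's half of the pair to the receiver, and a link able to do that could carry the target state itself. Without such a link, Ye, Zhang and Guo \cite{Ye} proved that deterministic RSP (DRSP) is possible with a finite message whenever the pair has full Schmidt rank. Berry \cite{Berry} showed that full rank is necessary and gave the best bound on the message length that we know of; the qubit case was studied further in Ref.~\cite{Hua}. Berry's bound is at least linear in $d$, and he left open whether a different kind of scheme could do better. Even the maximally entangled case is unsettled. Lo conjectured that $2\log d$ bits are necessary \cite{Lo}, and Leung and Shor proved this for protocols that are oblivious to the receiver \cite{LS}. Without that assumption, Hayashi, Hashimoto and Horibe proved it for $d=2$, obtained $\log(d+1)$ in general, and left the higher-dimensional question open \cite{HHH}. Savings are known when errors are allowed \cite{Bennett05,KL}, and for real amplitudes with a large entangled catalyst \cite{Lalonde}.

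Here we determine the cost of DRSP for every pure channel of two qudits, up to logarithmic terms. The cost is set by the product of the Schmidt coefficients. Our protocol uses the same three qudits as Ref.~\cite{Xin} and transmits none of them. For channels close to maximal entanglement it is exponentially cheaper than Berry's scheme. Two lower bounds show that it is nearly optimal, and the second answers the question of Ref.~\cite{HHH} to leading order.

\section{Deterministic remote preparation of a $d$-dimensional state by classical communication}

\emph{Conventional RSP protocols} - Alice and Bob share the known state
\begin{equation}
|\Phi\rangle_{AB}=\sum_{n=0}^{d-1}\sqrt{\lambda_n}\,|nn\rangle_{AB},
\end{equation}
where $d\ge2$ and $\lambda_0\ge\dots\ge\lambda_{d-1}=\lambda_{\min}>0$. Bob's reduced state is $\rho=\mathrm{diag}(\lambda_0,\dots,\lambda_{d-1})$. Alice knows a unit vector $|\psi\rangle\in\mathbb{C}^d$. In a one-way protocol she performs a $\psi$-dependent measurement and sends one of $N$ messages. Bob then applies a quantum operation that depends only on the message. The protocol is a DRSP protocol if he ends with exactly $|\psi\rangle$, with probability 1, for every $|\psi\rangle$. Its cost is $\log N$ bits, and $\cost$ denotes the least cost of a one-way DRSP protocol.

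Filtering followed by teleportation succeeds with probability $d\lambda_{\min}$. The deterministic schemes of Refs.~\cite{Ye,Berry} first describe to Bob a close approximation of $|\psi\rangle$, and then use the entanglement to remove the remaining error. Berry's best version costs
\begin{equation}
\cost_{\rm B}=\log[d^2(d-1)]+(d-1)\log\frac{4}{(d-1)\lambda_{\min}}.
\label{berry}
\end{equation}
Our bounds are expressed instead through
\begin{equation}
\Delta=-\log\det(d\rho)=\sum_{n=0}^{d-1}\log\frac{1}{d\lambda_n}\ge0 .
\end{equation}
This quantity vanishes only for a maximally entangled channel. It equals $-d\log G$, where $G=d(\det\rho)^{1/d}$ is Gour's G-concurrence \cite{Gour}.

\emph{The nearly optimal DRSP protocol} - Alice and Bob agree in advance on unitaries $U_1,\dots,U_K$. For a target $|\psi\rangle$, define
\begin{equation}
v_k(n)=\langle n|U_k^\dagger|\psi\rangle,\qquad x_k(n)=|v_k(n)|^2 .
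\end{equation}
We call the list a \emph{codebook} if, for every $|\psi\rangle$, there are probabilities $w_k$ such that
\begin{equation}
\sum_{k=1}^K w_k\,x_k(n)=\lambda_n\quad\text{for all }n .
\label{hull}
\end{equation}
No single $U_k$ has to approximate the target. The vector $\lambda$ only has to lie in the convex hull of the vectors $x_k$, and this is the source of the saving. Given a codebook, the protocol runs as follows.

\textbf{Step (I)} Alice solves the linear program (\ref{hull}). The $x_k$ lie in a simplex of dimension $d-1$. By Carath\'eodory's theorem she can therefore choose a solution supported on $d$ indices $k_0,\dots,k_{d-1}$.

\textbf{Step (II)} She takes an auxiliary qudit $C$ in the state $|0\rangle$ and applies a gate controlled by $A$,
\begin{equation}
|n\rangle_A|0\rangle_C\mapsto|n\rangle_A\sum_{r=0}^{d-1}\sqrt{\frac{w_{k_r}}{\lambda_n}}\;v_{k_r}(n)\,|r\rangle_C .
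\end{equation}
The right-hand side is normalized by Eq.~(\ref{hull}), so this map extends to a unitary. The joint state becomes
\begin{equation}
\sum_{r}\sqrt{w_{k_r}}\,|r\rangle_C\sum_n v_{k_r}(n)\,|nn\rangle_{AB}.
\end{equation}

\textbf{Step (III)} She measures $C$ in the computational basis, obtains $r$, and sets $k=k_r$. She measures $A$ in the Fourier basis $d^{-1/2}\sum_n\omega^{jn}|n\rangle$, where $\omega=e^{2\pi i/d}$, and obtains $j$. Bob's qudit is left in the state
\begin{equation}
\sum_n\omega^{-jn}v_k(n)|n\rangle=Z^{-j}U_k^\dagger|\psi\rangle ,
\end{equation}
where $Z|n\rangle=\omega^n|n\rangle$.

\textbf{Step (IV)} She sends the pair $(k,j)$, which takes at most $N=dK$ values.

\textbf{Step (V)} Bob applies $U_kZ^j$. He obtains $|\psi\rangle$ for every outcome.

The individual operations are standard. The measurement through $C$ is of the kind used for entanglement transformations \cite{Nielsen}, and the Fourier measurement is that of Ref.~\cite{Ye}. Random unitaries were used for approximate RSP in Ref.~\cite{Bennett05}. What is new is that a short list meets Eq.~(\ref{hull}) exactly, for all targets at once.

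\begin{theorem}\label{upper}
Let $K=d\lfloor 2^9(1+\Delta)^2\,2^{\Delta}\rfloor$. A list of $K$ independent Haar-random unitaries is a codebook with probability at least $1-2^{1-19d}$. Consequently
\begin{equation}
\cost\le2\log d+\Delta+2\log(1+\Delta)+9 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appA}. The probability refers only to the initial choice of the list. Once a codebook is fixed, the protocol never fails and needs no shared randomness.

\emph{Optimality} - The first lower bound also covers interactive protocols, in which the parties alternate local operations and messages, with finitely many possible transcripts. In that case $N$ is the number of distinct sequences of messages that Alice can send. Bob's messages are not counted.

\begin{theorem}\label{lowerdet}
Every DRSP protocol over $|\Phi\rangle_{AB}$, interactive or not, satisfies
\begin{equation}
\log N\ge\log d+\Delta .
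\end{equation}
\end{theorem}

Thus the term $\Delta$ is unavoidable, and it adds to the $\log d$ bits required by causality. The second bound shows that, for one-way protocols, the term $2\log d$ is also of the right size.

\begin{theorem}\label{lowerLo}
For every channel $|\Phi\rangle_{AB}$, including the maximally entangled one,
\begin{equation}
\cost\ge2\log d-4\log\log d-7 .
\end{equation}
\end{theorem}

The proofs are in Appendices~\ref{appB} and \ref{appC}. Neither restricts Bob's operations or what he may learn about $|\psi\rangle$.

\section{Realization}

For a polarization qubit the codebook can be built without randomness. Write $|0\rangle=|H\rangle$ and $|1\rangle=|V\rangle$, so that $\lambda_1\le1/2$, and define $\theta\in(0,\pi/2]$ by $\sin^2(\theta/2)=\lambda_1$. Choose a maximal set of states $|u_1\rangle,\dots,|u_M\rangle$ whose Bloch vectors are more than $\theta$ apart. By maximality, every state has fidelity at least $1-\lambda_1$ with one of them. The caps of angular radius $\theta/2$ around these points are disjoint. Each covers a fraction $\sin^2(\theta/4)\ge\lambda_1/4$ of the sphere, so $M\le4/\lambda_1$.

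Choose $U_k$ with $U_k|0\rangle=|u_k\rangle$, and add $U_{M+1}=U_1\sigma_x$. For any target, some $k$ has $x_k(1)\le\lambda_1$. Since $x_1(1)+x_{M+1}(1)=1$, some $k'$ has $x_{k'}(1)\ge1/2\ge\lambda_1$. A mixture of $k$ and $k'$ then solves Eq.~(\ref{hull}), and
\begin{equation}
N=2M+2\le8/\lambda_1+2 .
\end{equation}
Berry's scheme uses $4M$ messages with the same set of states. Theorem~\ref{lowerdet} requires $N\ge1/(2\lambda_0\lambda_1)$.

In an ideal lossless setup, $C$ is the path of photon $A$. Step (II) is a beam splitter with adjustable polarization-dependent reflectivities and phases. Step (III) is a diagonal-polarization analyzer in each output. Bob stores photon $B$ until the message arrives and then rotates its polarization. No gate between two photons is needed.

The same construction extends to any $d$. For $n=1,\dots,d-1$ in turn, apply to $|\psi\rangle$ one of at most $4/\lambda_n$ rotations in the plane of $|0\rangle$ and $|n\rangle$, chosen so that the $n$th squared amplitude is at most $\lambda_n$. Later rotations do not change that amplitude. The final vector $x$ of squared amplitudes satisfies $\sum_{n<r}x(n)\ge\sum_{n<r}\lambda_n$ for every $r$, so it majorizes $\lambda$. As in Ref.~\cite{Ye}, $\lambda$ is then a convex combination of permutations of $x$. Composing the rotations with all permutations gives a codebook with
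\begin{equation}
K\le d!\prod_{n=1}^{d-1}\frac{4}{\lambda_n}\le d!\,(4d)^d\,2^{\Delta}.
\label{explicit}
\end{equation}
This is far larger than the codebook of Theorem~\ref{upper} when $d$ is large. For fixed $d$, however, it matches Theorem~\ref{lowerdet} up to a constant number of bits.

\section{Discussion}

The upper bound of Theorem~\ref{upper} exceeds the lower bound of Theorem~\ref{lowerdet} by $\log d+2\log(1+\Delta)+9$ bits. Together with Theorem~\ref{lowerLo}, this gives
\begin{equation}
\cost=(1+o(1))\,(2\log d+\Delta)
\label{law}
\end{equation}
whenever $\Delta/\log d\to\infty$, and also whenever $d\to\infty$ with $\Delta/\log d\to0$. In between, the upper and lower bounds differ by a factor of at most $3/2+o(1)$. For each fixed $d$, Eq.~(\ref{explicit}) gives $\cost=\Delta+O(1)$. The G-concurrence thus acquires a meaning as a communication cost.

Since $d\lambda_0\ge1$, we have $\Delta\le(d-1)\log[1/(d\lambda_{\min})]$, and hence $\cost_{\rm B}\ge2\log d+\Delta+2(d-1)$. Theorem~\ref{upper} therefore improves on Eq.~(\ref{berry}) whenever $1+\Delta\le2^{d-6}$, and the gain can be exponential. Suppose that one Schmidt coefficient is $1/(2d)$ and the others are equal, so that $\Delta\le1$. For $d=1024$, Eq.~(\ref{berry}) exceeds 3000 bits, while our protocol needs at most 32. This answers Berry's question.

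The bounds also show when DRSP is expensive. Suppose that an arbitrary $m$-qubit state is to be prepared from $m$ copies of the pair $\alpha|00\rangle+\beta|11\rangle$. Then $d=2^m$ and
\begin{equation}
\Delta=m\,2^{m-1}\log\frac{1}{4|\alpha\beta|^2}.
\end{equation}
For fixed $|\alpha|\ne|\beta|$, the cost is exponential in $m$, and Eq.~(\ref{law}) gives its leading term. The success probability can be made independent of the entanglement, as in Ref.~\cite{Xin}, but without quantum transmission the message length cannot.

Theorem~\ref{lowerLo} separates exact from approximate RSP. With a maximally entangled pair and any fixed error, $\log d+O(1)$ bits suffice \cite{KL}. With zero error, two bits per qubit are asymptotically necessary, as in teleportation.

Several questions remain open. We have not established Eq.~(\ref{law}) when $\Delta$ is comparable to $\log d$. Theorem~\ref{lowerLo} does not give the exact inequality $N\ge d^2$, and it improves on $\log d$ only from about 26 qubits onward. It also does not cover backward communication or channels of local dimension larger than $d$. Finally, the codebook of Theorem~\ref{upper} is not explicit, and the protocol assumes a known pure channel.

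\section{Conclusion}

One partially entangled pair, one auxiliary qudit and about $2\log d-\log\det(d\rho)$ classical bits suffice to prepare any $d$-dimensional pure state remotely with certainty. No protocol, even an interactive one, saves more than $\log d$ bits and lower-order terms. Over a maximally entangled pair, a one-way protocol that exploits the sender's knowledge of the state saves at most $O(\log\log d)$ bits compared with teleportation.

\appendix

\section{Existence of short codebooks}\label{appA}

We first show that every half-space through $\lambda$ has enough probability, and then make a random list meet all such half-spaces for all targets. The link between half-space depth and random convex hulls is developed in Ref.~\cite{HLO}. The next lemma follows the comparison of depth with the Cram\'er transform in Ref.~\cite{BC}; we prove the case that we need.

\begin{lemma}\label{depth}
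Let $x$ be the vector of squared amplitudes of a Haar-random state. For every $h\in\mathbb{R}^d$ with $h\cdot\lambda=0$,
\begin{equation}
\Pr(h\cdot x\ge0)>\epsilon:=\frac{2^{-\Delta}}{4(1+\Delta)} .
\end{equation}
\end{lemma}

\emph{Proof.} We may assume $h\neq0$, so that $h$ has entries of both signs. The vector $x$ is distributed as $\xi/\sum_n\xi_n$, where the $\xi_n$ are independent exponential variables of mean 1. Put $Y=h\cdot\xi$ and $H(z)=\Pr(Y\ge z)$, and write the required probability as $H(0)=e^{-u}$. If $u\le1$ we are done, because $1/e>1/4\ge\epsilon$. Assume that $u>1$.

The function $H$ is positive, and it is log-concave because marginals of log-concave functions are log-concave \cite{Prekopa}. A supporting line of $\ln H$ at $0$ gives $H(z)\le e^{-u-bz}$ for all $z$. Here $b>0$, since $H(z)\to1$ as $z\to-\infty$. Rescaling $h$, we may take $b=1$. Then $Y+u$ is stochastically dominated by an exponential variable of mean 1. For $\tau=1-1/u$ this gives
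\begin{equation}
\E\,e^{\tau Y}\le\frac{e^{-\tau u}}{1-\tau}=u\,e^{1-u}.
\end{equation}
As this expectation is finite, every $\tau h_n$ is less than 1, and $\E\,e^{\tau Y}=\prod_n(1-\tau h_n)^{-1}$. The inequality of arithmetic and geometric means gives
\begin{equation}
\prod_n d\lambda_n(1-\tau h_n)\le\Big[\sum_n\lambda_n(1-\tau h_n)\Big]^d=1 .
\end{equation}
Hence $\E\,e^{\tau Y}\ge\prod_nd\lambda_n=2^{-\Delta}$, and so
\begin{equation}
2^{-\Delta}\le u\,e^{1-u}.
\label{ueq}
\end{equation}
For all $y>0$ we have
\begin{equation}
y-1-\ln y\ge y/2-\ln2 .
\label{elem}
\end{equation}
Applied to Eq.~(\ref{ueq}), this gives $u\le2(1+\Delta)\ln2$. Substituting back,
\begin{equation}
e^{-u}\ge\frac{2^{-\Delta}}{eu}\ge\frac{2^{-\Delta}}{2e(1+\Delta)\ln2}>\epsilon ,
\end{equation}
because $2e\ln2<4$. \hfill$\square$

We also use two published results.

(a) \emph{The $\epsilon$-net bound} \cite{HW,BEHW}. Let $\mathcal R$ be a family of events, each of probability greater than $\epsilon$, that cuts out at most $\Pi(m)$ subsets of any $m$ points. If $K\ge8/\epsilon$, then $K$ independent samples miss some member of $\mathcal R$ with probability at most $2\,\Pi(2K)\,2^{-\epsilon K/2}$. The usual measurability condition holds for the semialgebraic family below.

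(b) \emph{Warren's bound} \cite{Warren,GJ}. If $m\ge\ell$, then $m$ real polynomials of degree at most $D$ in $\ell$ variables take at most $(8eDm/\ell)^\ell$ sign patterns in $\{-,0,+\}^m$.

\emph{Proof of Theorem~\ref{upper}.} For a unit vector $|\psi\rangle$ and $h$ with $h\cdot\lambda=0$, consider the set of unitaries
\begin{equation}
R_{h,\psi}=\Big\{U:\sum_nh_n|\langle n|U^\dagger|\psi\rangle|^2\ge0\Big\}.
\end{equation}
A list that meets every $R_{h,\psi}$ is a codebook. Indeed, suppose that Eq.~(\ref{hull}) has no solution for some $|\psi\rangle$. Then a separating hyperplane gives $h'$ with $h'\cdot x_k<h'\cdot\lambda$ for all $k$. The vector with entries $h_n=h'_n-h'\cdot\lambda$ satisfies $h\cdot\lambda=0$ and $h\cdot x_k<0$, so the list misses $R_{h,\psi}$.

By Lemma~\ref{depth}, each $R_{h,\psi}$ has Haar measure greater than $\epsilon$. For fixed $U$, membership is decided by the sign of a cubic polynomial in the $3d$ real variables $(h,\mathrm{Re}\,\psi,\mathrm{Im}\,\psi)$. Write $K=d\kappa$, so that
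\begin{equation}
511\le\frac{\kappa}{(1+\Delta)^2\,2^\Delta}\le512 .
\end{equation}
In particular $K\ge8/\epsilon$, and (b) gives $\Pi(2K)\le(16e\kappa)^{3d}$. Moreover,
\begin{align}
\epsilon\kappa/2&\ge63(1+\Delta),\\
3\log(16e\kappa)&\le3[13+\log e+2\log(1+\Delta)+\Delta]\nonumber\\
&\le44(1+\Delta).
\end{align}
By (a), the list fails to be a codebook with probability at most $2\cdot2^{-19d(1+\Delta)}\le2^{1-19d}$. The protocol uses $N=d^2\kappa$ messages, which gives the stated cost. \hfill$\square$

\section{The determinant lower bound}\label{appB}

Consider any DRSP protocol, and let $t$ range over its transcripts. Along $t$, Alice's operations compose to a completely positive map with effect operator $E_t=E_t(\psi)$ on $A$, where $0\le E_t\le I$. Bob's operations compose to a completely positive map $\mathcal B_t$ from $B$ to his output qudit. This map does not depend on $\psi$, and we write $F_t=\mathcal B_t^\dagger(I)$. Local ancillas and unannounced outcomes are absorbed into these maps. We have
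\begin{equation}
\sum_tE_t\otimes F_t=I,\qquad\sum_tF_t\le N I .
\label{locc}
\end{equation}
The first relation is trace preservation. For the second, fix a sequence of Alice's messages and feed it to Bob. The transcripts with that sequence are then mutually exclusive outcomes of his operations, so their $F_t$ sum to at most $I$. There are $N$ such sequences.

With $X_t=\sqrt\rho\,E_t^{\mathsf T}\sqrt\rho$, exactness of the protocol means
\begin{equation}
\mathcal B_t(X_t)=p_t|\psi\rangle\langle\psi|,\qquad\sum_tp_t=1,
\label{exact}
\end{equation}
where $p_t=p_t(\psi)\ge0$. Let $T$ be the set of transcripts for which $\mathcal B_t(X)=B_tXB_t^\dagger$ with a single invertible operator $B_t$. The following lemma is a version of the reduction to unitary corrections in Ref.~\cite{HHH}. It allows interaction, and it allows each transcript to occur for only some targets.

\begin{lemma}\label{generic}
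For almost every $|\psi\rangle$, we have $p_t=0$ for all $t\notin T$.
\end{lemma}

\emph{Proof.} Fix finitely many Kraus operators $B_{t,a}$ for each $\mathcal B_t$. Exclude the targets that lie in the range of a singular $B_{t,a}$. Also exclude those in an eigenspace of a non-scalar operator $B_{t,b}B_{t,a}^{-1}$ with $B_{t,a}$ invertible. The excluded set is a finite union of proper subspaces, so it has measure zero.

Let $|\psi\rangle$ be any other target, and suppose that $p_t>0$. By Eq.~(\ref{exact}), each positive operator $B_{t,a}X_tB_{t,a}^\dagger$ is a multiple of $|\psi\rangle\langle\psi|$, and it is nonzero for some $a$. For this $a$, the target lies in the range of $B_{t,a}$, so $B_{t,a}$ is invertible. Hence $X_t$ is a nonzero multiple of the projector onto $B_{t,a}^{-1}|\psi\rangle$. It follows that $|\psi\rangle$ is an eigenvector of every $B_{t,b}B_{t,a}^{-1}$, and these operators must be scalars. All Kraus operators of $\mathcal B_t$ are therefore multiples of $B_{t,a}$, so $t\in T$. \hfill$\square$

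\emph{Proof of Theorem~\ref{lowerdet}.} For $t\in T$ define
\begin{equation}
q_t=\frac{\tr F_t}{d},\quad A_t=\frac{B_t\rho B_t^\dagger}{q_t},\quad y_t=\langle\psi|A_t^{-1}|\psi\rangle .
\end{equation}
Since $F_t=B_t^\dagger B_t$, the inequality of arithmetic and geometric means gives $\det A_t\le\det\rho$. Equation~(\ref{locc}) gives $\sum_{t\in T}q_t\le N$.

By Eq.~(\ref{exact}), $X_t=p_tB_t^{-1}|\psi\rangle\langle\psi|(B_t^{-1})^\dagger$, and hence
\begin{equation}
p_ty_t=q_t\tr(\rho^{-1}X_t)=q_t\tr E_t .
\end{equation}
The operator $X_t$ has rank at most one, and so does $E_t$. Thus $\tr E_t\le1$ and $p_ty_t\le q_t$. Taking the trace of the first relation in Eq.~(\ref{locc}) gives $\sum_{t\in T}p_ty_t\le d$. For almost every target, Lemma~\ref{generic} gives $\sum_{t\in T}p_t=1$. Jensen's inequality then yields
\begin{equation}
\sum_{t\in T}q_t\,y_t^{-d}\ge\sum_{t\in T}p_t\,y_t^{1-d}\ge d^{1-d}.
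\label{jensen}
\end{equation}

For any positive definite $A$, the Haar average satisfies
\begin{equation}
\E_\psi\,\langle\psi|A^{-1}|\psi\rangle^{-d}=\det A .
\end{equation}
To see this, write the Gaussian integral $\int_{\mathbb{C}^d}e^{-\langle z|A^{-1}|z\rangle}dz=\pi^d\det A$ in polar coordinates, and fix the constant by taking $A=I$. Averaging the two outer members of Eq.~(\ref{jensen}) now gives
\begin{equation}
d^{1-d}\le\sum_{t\in T}q_t\det A_t\le N\det\rho ,
\end{equation}
that is, $N\ge d\,2^\Delta$. \hfill$\square$

\section{Two bits per qubit}\label{appC}

\emph{Proof of Theorem~\ref{lowerLo}.} The claim is trivial if $d=2$ or $N>d^2$, so assume that $d\ge3$ and $N\le d^2$. Theorem~\ref{lowerdet} then gives $\Delta\le\log d$. Every term of the sum $\Delta\ln2=\sum_n[d\lambda_n-1-\ln(d\lambda_n)]$ is nonnegative, so Eq.~(\ref{elem}) implies
\begin{equation}
d\lambda_0\le2\ln(2d).
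\label{top}
\end{equation}

In a one-way protocol there are $N$ transcripts, $F_t=I$, and $\sum_tE_t=I$. Hence $W_t=B_t^\dagger$ is unitary for $t\in T$. Also $\sum_tX_t=\rho$ and $p_t=\tr X_t$. Let $g\in\mathbb{C}^d$ be a standard complex Gaussian vector, with $\E\,gg^\dagger=I$, and take $g/\|g\|$ as the target. By Lemma~\ref{generic}, almost surely
\begin{equation}
\sum_{t\in T}p_t\,W_tgg^\dagger W_t^\dagger=\|g\|^2\rho,\qquad\sum_{t\in T}p_t=1 .
\label{rsp}
\end{equation}
This is the RSP equation of Refs.~\cite{LS,HHH,Ye}. When the $p_t$ are constant and $\rho=I/d$, it forces the $W_t$ to span all $d\times d$ matrices \cite{LS,HHH}. We test it against a polynomial that detects this span and whose fluctuations are too small for Alice to exploit by varying $p_t$.

Let $S_1,\dots,S_s$ be a Hilbert--Schmidt orthonormal basis of $\mathrm{span}\{W_t:t\in T\}$, so that $s\le N$. Define
\begin{align}
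f_t(g)=\sum_{a=1}^s\Big(&|\langle W_tg|S_ag\rangle|^2-\|S_a^\dagger W_tg\|^2\nonumber\\
&-\|S_ag\|^2+1\Big).
\end{align}
Each summand is a constant plus a Hermitian form in $S_a$. Therefore $f_t$ does not depend on the choice of orthonormal basis.

\emph{The weighted average is small.} By Eq.~(\ref{rsp}), $\sum_tp_tf_t(g)=P(g)$, where
\begin{align}
P(g)=\sum_a\Big(&\|g\|^2\big[\langle g|S_a^\dagger\rho S_a|g\rangle-\tr(S_a^\dagger\rho S_a)\big]\nonumber\\
&-\|S_ag\|^2+1\Big).
\end{align}
We have $\E\,\|g\|^2gg^\dagger=(d+1)I$, $\E\|g\|^2=d$ and $\E\|S_ag\|^2=1$. With Eq.~(\ref{top}) and $s\le N\le d\sqrt N$, these give
\begin{equation}
\E P=\sum_a\tr(S_a^\dagger\rho S_a)\le\lambda_0s\le2\sqrt N\ln(2d).
\label{mean}
\end{equation}

\emph{Each $f_t$ has mean $d$.} Fix $t$, and choose the basis with $S_1=W_t/\sqrt d$. The matrices $G_a=W_t^\dagger S_a$ are orthonormal and $G_1=I/\sqrt d$, so $\tr G_a=0$ for $a\ge2$. Thus $f_t=f_*+Q_t$, where
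\begin{align}
f_*&=(\|g\|^4-2\|g\|^2)/d+1,\\
Q_t&=\sum_{a\ge2}\big(|\langle g|G_a|g\rangle|^2-\|G_a^\dagger g\|^2-\|G_ag\|^2+1\big).\nonumber
\end{align}
The term $f_*$ is the same for all $t$. Since $\E\|g\|^4=d(d+1)$, its mean is $d$. To treat $Q_t$, recall the Wick product
\begin{align}
{:}\bar g_kg_l\bar g_mg_n{:}={}&\bar g_kg_l\bar g_mg_n-\delta_{kl}\bar g_mg_n-\delta_{mn}\bar g_kg_l\nonumber\\
&-\delta_{kn}\bar g_mg_l-\delta_{ml}\bar g_kg_n\nonumber\\
&+\delta_{kl}\delta_{mn}+\delta_{kn}\delta_{ml},
\end{align}
and put $\Gamma_{klmn}=\sum_{a\ge2}(G_a)_{kl}(G_a^\dagger)_{mn}$. When the Wick product is contracted with $\Gamma$, the terms containing $\delta_{kl}$ or $\delta_{mn}$ vanish because the $G_a$ are traceless. The other terms reproduce $Q_t$:
\begin{equation}
Q_t=\sum_{k,l,m,n}\Gamma_{klmn}\,{:}\bar g_kg_l\bar g_mg_n{:}\;.
\end{equation}
In particular, $\E Q_t=0$.

\emph{The fluctuations are small.} By Wick's theorem, $\E Q_t^2$ is a sum over the $2!\,2!=4$ complete pairings between the two factors. Each pairing gives the inner product of $\Gamma$ with a permutation of its indices. The Cauchy--Schwarz inequality therefore gives
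\begin{equation}
\E Q_t^2\le4\|\Gamma\|_2^2=4\sum_{a,b\ge2}|\tr G_a^\dagger G_b|^2\le4N .
\end{equation}
Gaussian hypercontractivity \cite{Nelson,Janson} states that a real element $Q$ of the fourth Wiener chaos satisfies $(\E|Q|^r)^{1/r}\le(r-1)^2(\E Q^2)^{1/2}$ for $r\ge2$. Take $r=1+\ln d$. Then $r\ge2$ and $N^{1/r}\le e^2$, so
\begin{equation}
\E\max_{t\in T}|Q_t|\le\Big(\sum_{t\in T}\E|Q_t|^r\Big)^{1/r}\le2e^2\sqrt N\ln^2d .
\label{max}
\end{equation}

\emph{Conclusion of the proof.} However Alice chooses the $p_t$, we have almost surely
\begin{equation}
P=\sum_tp_tf_t\ge f_*-\max_{t\in T}|Q_t| .
\end{equation}
Taking expectations and using Eqs.~(\ref{mean}) and (\ref{max}),
\begin{equation}
d\le\sqrt N\,\big[2\ln(2d)+2e^2\ln^2d\big]\le18\sqrt N\ln^2d .
\end{equation}
The last step uses $2\ln(2d)\le3\ln^2d$ for $d\ge3$. Since $18^2(\ln2)^4<2^7$, we obtain $N\ge d^2/(2^7\log^4d)$, as claimed. \hfill$\square$

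\end{document}
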